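\documentclass[11pt]{scrartcl}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\D{\mathbb{D}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\ph{\varphi}
\def\eps{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title{Near-critical dimers and massive SLE: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berestycki and Haunschmid-Sibitz showed that loop-erased random walk with a
near-critical killing rate, or with a drift deriving from a suitable
potential, converges to massive SLE$_2$. This identifies the limit of the
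Temperleyan tree of the near-critical dimer model. We deduce their theorem
directly from the critical case. The density of the massive curve is the
product of a survival probability and a decreasing process, and Girsanov's
theorem only sees the first factor. The proof uses no massive martingale
observable, no massive Hadamard formula and no loop measure.
\end{abstract}

\tableofcontents

\section{Introduction}

Makarov and Smirnov \cite{MS} proposed that interfaces of near-critical planar
models should be described by massive versions of SLE. Their first example was
the loop-erased random walk (LERW) with killing, for which Chelkak and Wan
\cite{CW} gave a complete proof on the square lattice. Berestycki and
Haunschmid-Sibitz \cite{BHS} extended the result to variable mass and to
directed planar graphs. They applied it to walks with drift, and thereby to
near-critical dimers.

These proofs repeat the critical argument with a mass present at every stage.
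They establish the convergence of the massive Poisson kernel, derive resolvent
and Hadamard identities, and extract the driving function from a family of
massive martingale observables. The aim of this paper is to show that the
critical theory suffices.

The idea is as follows. Run the critical walk and mark the steps at which the
killed walk would die. The massive curve is the critical curve conditioned on
the absence of marks. Explore the curve from the boundary up to time $t$, and
cut the walk at its first visit to the explored part. The conditional
probability that there is no mark then factorises as
\[
M_t=Z_tK_t .
\]
The factor $Z_t$ comes from the first piece of the walk and is an explicit
function of the slit domain. The factor $K_t$ comes from the second piece, and
we never compute it. It decreases with $t$, so it does not contribute to the
martingale part of $M$. Hence the drift of the driving function can be read
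off from $Z$ alone.

\subsection{Off-critical walks}

Let $\Omega$ be a bounded simply connected domain. Let $\T$ be the directed
triangular lattice, with steps $1,\omega,\omega^2$, where
$\omega=e^{2\pi i/3}$. The walks considered in \cite{BHS} are the following.
\begin{itemize}
\item[(W1)] On $\delta\T$, the step from $x$ to $y$ has probability
proportional to $e^{\ph(y)-\ph(x)}$. Here $\ph$ is smooth in a neighbourhood
of $\bar\Omega$ and
\begin{equation}\label{eq:rho}
\rho:=\tfrac12\Delta\ph+\tfrac12|\nabla\ph|^2\ge0\quad\text{on }\Omega .
\end{equation}
\item[(W2)] On $\delta\T$, the step $\delta\omega^k$ has probability
proportional to $s_k=1+c_k\delta$. Put $\alpha=\frac23\sum_kc_k\omega^k$.
\item[(W3)] On $\delta\Z^2$, the step $\delta i^k$ has probability
proportional to $s_k=1+c_k\delta$, where $c_0+c_2=c_1+c_3$. Put
$\alpha=\frac12\sum_kc_ki^k$.
\end{itemize}
In the last two cases we set $\ph=\langle\alpha,\cdot\rangle$, so that
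$\rho=|\alpha|^2/2$. With time step $\delta^2/2$, each walk converges to the
diffusion $dX=\nabla\ph(X)\,dt+dB$. Temperley's bijection \cite{KPW} turns the
dimer models of \cite{BHS} into wired spanning trees with these edge weights.

\subsection{Discrete domains}

Fix $o\in\Omega$ and a prime end $a$. Let $g:\Omega\to\D$ be the conformal map
with $g(o)=0$ and $g(a)=1$. Let $\Omega^\delta$ be uniformly bounded simply
connected domains. A simply connected lattice subgraph is identified with the
union of the dual cells of its vertices, and for (W1)--(W3) these vertices lie
in $\Omega$. A walk stops at the step $\sigma$ during which it first meets
$\partial\Omega^\delta$. This step, cut at the boundary, is its
\textbf{exit edge}.

Let $a^\delta$ be an exit edge, or a set of exit edges. We write
$(\Omega^\delta,a^\delta)\to(\Omega,a)$ for Carath\'eodory convergence: there
are conformal maps $g^\delta:\Omega^\delta\to\D$ with $g^\delta(o)=0$, whose
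inverses converge to $g^{-1}$ locally uniformly, and such that
$g^\delta(a^\delta)\to1$. We assume that $o$ is a vertex. A starting point
$o^\delta\to o$ is reduced to this case by translating the graph, the domain
and the weights.

Loop-erased paths are traversed from the boundary to $o$. Convergence of
curves means uniform convergence up to reparametrisation.

\subsection{Massive \texorpdfstring{SLE$_2$}{SLE2}}

Consider a radial Loewner chain $g_t:\Omega_t\to\D$ with $g_0=g$, parametrised
by capacity and driven by $e^{i\xi_t}$. Put $w_t=e^{-i\xi_t}g_t$ and
\[
P_t=\operatorname{Re}\frac{1+w_t}{1-w_t},\qquad
Q_t=\operatorname{Im}\frac{2w_t}{(1-w_t)^2}.
\]
Thus $P_t$ is the Poisson kernel at the tip, with $P_t(o)=1$, and $Q_t$ is its
derivative with respect to $\xi_t$. Let $\rho\ge0$ be bounded and measurable.
Let $G_t$ be the Green function of Brownian motion in $\Omega_t$, and let
$G^\rho_t\le G_t$ be that of Brownian motion killed at rate $\rho$. Define
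\begin{equation}\label{eq:Z}
Z_t=1-\int_{\Omega_t}G^\rho_t(o,y)\rho(y)P_t(y)\,dy,\qquad
q_t=-\int_{\Omega_t}G^\rho_t(o,y)\rho(y)Q_t(y)\,dy,\qquad
\lambda_t=\frac{q_t}{Z_t}.
\end{equation}
Brownian motion from $o$, conditioned to leave $\Omega_t$ at the tip and then
killed at rate $\rho$, has Green function $G_t^\rho(o,\cdot)P_t$. So $Z_t$ is
its \textbf{survival probability}. In the notation of \cite{BHS}, $Z_t$ is
$P^{(\rho)}_{\Omega_t}(o,a_t)/P_{\Omega_t}(o,a_t)$ and $\lambda_t$ is its
logarithmic derivative with respect to the tip.

\textbf{Massive SLE$_2$} from $a$ to $o$ with profile $\rho$ is the Loewner
chain driven by%
\footnote{The factor $2$ is present in the definition of massive SLE$_2$ and in
the proofs in \cite{BHS}, although it is missing from the displays in Theorems
1.5 and 4.1 there.}
\begin{equation}\label{eq:SDE}
d\xi_t=\sqrt2\,dB_t+2\lambda_t\,dt,\qquad \xi_0=0 .
\end{equation}
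Lemma \ref{L:bounds} shows that this equation has a unique weak solution.

\subsection{Main results}

The first statement contains \cite[Theorem 1.5]{BHS}, the central result of
that paper. The second contains \cite[Theorem 1.1]{BHS}.

\begin{thm}\label{T:drift}
Suppose $(\Omega^\delta,a^\delta)\to(\Omega,a)$. Let $\gamma^\delta$ be the
loop-erasure of one of the walks (W1)--(W3), started at $o$ and conditioned to
leave through the edge $a^\delta$. Then $g^\delta(\gamma^\delta)$ converges in
law to $g(\gamma)$, where $\gamma$ is massive SLE$_2$ from $a$ to $o$ with
profile \eqref{eq:rho}.

Moreover, $\gamma^\delta$ converges to $\gamma$ in the plane whenever the
corresponding statement holds for the walk without drift. This is the case if
$(g^\delta)^{-1}(w)$ has a limit as $(\delta,w)\to(0,1)$.
\end{thm}

The proviso in the last part cannot be dropped, even without drift. The edge
$a^\delta$ could lie at the end of a thin corridor of fixed length, which the
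Carath\'eodory limit does not see. No proviso is needed when the exit point is
free.

\begin{thm}\label{T:tree}
For each of (W1)--(W3), the wired spanning tree of $\Omega^\delta$ converges in
the Schramm topology. The limiting branch from $z\in\Omega$ ends at a point $a$
distributed as the exit point of the diffusion started at $z$. Given $a$, it is
massive SLE$_2$ from $a$ to $z$ with profile \eqref{eq:rho}.
\end{thm}

Both results follow from a theorem about killed walks. Let $\Lambda^\delta$ be
infinite, locally finite graphs embedded in the plane. We assume that edges
meet only at their endpoints and that their diameters tend to $0$ uniformly.
Each graph carries an irreducible walk $X$, not necessarily reversible, with
law $\P_x$. We take the critical theory as our input, in the following form.
\begin{itemize}
\item[(C1)] If $x^\delta\to x$, the walk from $x^\delta$ converges as a curve
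to Brownian motion from $x$, both being stopped on leaving any given ball.
\item[(C2)] Let $H_D(x,b)$ be the probability that the walk from $x$ leaves $D$
through $b$, and let $g_D:D\to\D$ be conformal with $g_D(o)=0$. For every
$r>0$,
\[
\frac{H_D(x,b)}{H_D(o,b)}-\frac{1-|g_D(x)|^2}{|g_D(b)-g_D(x)|^2}\longrightarrow0,
\]
uniformly over simply connected $D$ with $B(o,r)\subset D\subset B(o,1/r)$,
vertices $x$ with $|g_D(x)|\le1-r$, and exit edges $b$.
\item[(C3)] In any analytic Jordan domain containing $o$, the unconditioned
LERW from $o$ converges to radial SLE$_2$ started from harmonic measure.
\end{itemize}
For simple random walk on $\delta\Z^2$ and $\delta\T$, these are Donsker's
theorem, \cite[Lemma 1.2]{YY}, and \cite[Theorem 1.1 and Section 6]{LSW}. In
general, Yadin and Yehudayoff \cite{YY} derive (C2) and (C3) from the
invariance principle. They write $\Lambda^\delta$ as a rescaling of one graph
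and state (C3) for a disc; their results are used for sequences of graphs and
general domains in \cite{BLR,BHS}.

Now \textbf{mark} each step from $x$ to $y$ independently with probability
$\kappa^\delta(x,y)$. The killed walk is the walk stopped after its first
marked step. Let $S$ be the event that none of the first $\sigma$ steps is
marked, and let $\bP=\P_o(\,\cdot\mid X\text{ leaves through }a^\delta)$.

\begin{thm}\label{T:mass}
Assume (C1)--(C3) and $(\Omega^\delta,a^\delta)\to(\Omega,a)$. Let $\rho\ge0$
be bounded and measurable, and suppose that:
\begin{itemize}
\item[(M1)] the killed walk from $o$, stopped on leaving $\Omega^\delta$,
converges as a curve to Brownian motion killed at rate $\rho$ and stopped on
leaving $\Omega$;
\item[(M2)] $\liminf_{\delta\to0}\bP(S)>0$.
\end{itemize}
Let $\gamma^\delta$ be the loop-erasure of $X[0,\sigma]$ under
$\bP(\,\cdot\mid S)$. Then the conclusions of Theorem \ref{T:drift} hold, with
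``killing'' in place of ``drift'' and with profile $\rho$.
\end{thm}

This is \cite[Theorem 4.1]{BHS}. There (M1) is the first assumption, and (M2)
follows by Jensen's inequality from the second, a bound on $\bE\sigma$. The
third is a crossing estimate. It plays no role here, apart from extending an
invariance principle at $o$ to all starting points.

\begin{rem}
Let $\Psi$ map $\Omega$ conformally onto a bounded domain, and suppose that
$\tilde\rho=|(\Psi^{-1})'|^2\,\rho\circ\Psi^{-1}$ is bounded. Replacing
$(\Omega,\rho)$ by $(\Psi(\Omega),\tilde\rho)$ preserves $P_t$, $Q_t$,
$G_t^\rho$ and the measure $\rho(y)\,dy$, hence also $\lambda_t$. This is the
conformal covariance of massive SLE$_2$ \cite[Theorem 5.2]{BHS}. The statements
about height functions in \cite{BHS} are deduced there from the convergence of
the tree, by the method of \cite{BLR}. We do not revisit that step.
\end{rem}

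\subsection{Comments on earlier work}

\begin{enumerate}
\item The view of massive LERW as a reweighted critical LERW, to be handled by
Girsanov's theorem, goes back to \cite{BBK,MS}. Chelkak and Wan \cite{CW} use
it to prove absolute continuity, and they point out that the density differs
from $Z_t$ because of the loops attached to the tip. Both \cite{CW} and
\cite{BHS} then identify the drift through massive observables. What we add is
that the monotonicity of the missing factor already determines the drift. We
also give soft proofs of the two facts needed about $Z_t$, Lemmas \ref{L:ito}
and \ref{L:conv}.
\item The density can also be written using the Brownian loop measure; see
Camia \cite{Cam}, Berestycki and Sauzedde \cite{BS}, and Cai, Li, Shiraishi and
Xia \cite{CLSX}. The last paper proves convergence in this way on the square
lattice, for a constant parameter and in the stronger natural parametrisation.
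That route requires a coupling of loop soups and estimates on small loops, and
the driving function is still computed by the strategy of \cite{MS,CW}.
\item The passage from drift to mass in Lemma \ref{L:drift} is due to
\cite{BHS}; see also \cite{Rey}. Lemma \ref{L:life} is a discrete version of
Chung's proof \cite{Chu} of the Cranston--McConnell inequality. The use of
Hadamard's formula in Lemma \ref{L:bounds} follows \cite{CW}. The appendix uses
standard arguments in the spirit of \cite{LSW,YY}.
\end{enumerate}

\subsection{Notation and standard facts}

We put $U_s=g^{-1}(s\D)$ for $s<1$, and write $\theta_s$ for the exit time of
$U_s$. Radial SLE$_2$ is a simple curve which meets the boundary only at its
starting point and almost surely misses any given point other than its
endpoints \cite{RS}. Two further facts are used repeatedly.
\begin{itemize}
\item[(B)] (Beurling's estimate.) If $D$ is simply connected and contains
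$B(o,r)$, then $g_D$ maps a curve of diameter $d$ in $D$ to a curve of diameter
at most $C\sqrt{d/r}$.
\item[(L)] Fix $\eps>0$. The probability that the walk from $x$ leaves
$B(x,\eps)$ before making a loop around $B(x,\eps')$ tends to $0$ as
$\delta\to0$ and then $\eps'\to0$, uniformly for $x$ in bounded sets. This
follows from (C1) by compactness, since Brownian motion makes such loops at
arbitrarily small scales.
\end{itemize}

\paragraph{Organisation of the paper.}
Section \ref{S:drift} reduces Theorems \ref{T:drift} and \ref{T:tree} to
Theorem \ref{T:mass}, which is proved in Section \ref{S:mass}. The appendix
concerns only the critical walk, and shows that (C3) survives conditioning on
the exit edge.

\section{Drift and mass; proof of Theorems \ref{T:drift} and \ref{T:tree}}
\label{S:drift}

In this section $\P_x$ is simple random walk on $\delta\Z^2$ or $\delta\T$.

\subsection{Lifetime of the conditioned walk}

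\begin{lem}\label{L:life}
Uniformly in $x$ and $a^\delta$, we have
$\E_x[\sigma\mid X\text{ leaves through }a^\delta]\le C\delta^{-2}$.
\end{lem}

\begin{proof}
Let $h(x)=H_{\Omega^\delta}(x,a^\delta)$. Up to a stopping time $\zeta$, the
conditioned walk has density $h(X_\zeta)/h(x)$ with respect to $\P_x$. Let
$V_j$ be the set of vertices where $2^j\le h<2^{j+1}$, and let $\zeta$ be the
exit time of $W_j=V_{j-1}\cup V_j\cup V_{j+1}$.

Since $\P_x(X_n=y)\le C/n$, the unconditioned walk is outside $W_j$ after
$2C|W_j|$ steps with probability at least $1/2$. Hence $\E_x\zeta\le C'|W_j|$.
For $x\in V_j$ the density is at most $4$ before time $\zeta$, so the
conditioned mean of $\zeta$ is at most $4C'|W_j|$.

By the same density formula, the conditioned walk from $x\in V_j$ exits $W_j$
into $\{h<2^{j-1}\}$ with probability at most $1/2$. Otherwise it either ends
or reaches $\{h\ge2^{j+2}\}$, from where it returns to $V_j$ with probability
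at most $1/2$. So after each such excursion it never returns to $V_j$ with
probability at least $1/4$. The mean time spent in $V_j$ is therefore at most
$16C'|W_j|$. Finally, $\sum_j|W_j|=O(\delta^{-2})$.
\end{proof}

\subsection{Relation to the killed walk}

\begin{lem}\label{L:drift}
For each of (W1)--(W3) there are marking probabilities satisfying (M1) and
(M2), with $\rho$ as in \eqref{eq:rho}, such that the walk conditioned to leave
through $a^\delta$ is within $o(1)$ in total variation of
$\bP(\,\cdot\mid S)$.
\end{lem}

\begin{proof}
Put $s=\sum_ks_k$ and $\bar s=(s_0s_1s_2)^{1/3}$. In the three cases, the
transition probabilities are respectively
\[
\frac13\cdot\frac1{b(x)}\cdot e^{\ph(y)-\ph(x)},\qquad
\frac13\cdot\frac{3\bar s}{s}\cdot\frac{s_k}{\bar s},\qquad
\frac14\cdot\frac{2\sqrt{s_ks_{k+2}}}{s_k+s_{k+2}}\cdot\sqrt{\frac{s_k}{s_{k+2}}},
\]
where $b(x)=\frac13\sum_ke^{\ph(x+\delta\omega^k)-\ph(x)}$. The product of the
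third factors along a path depends only on its endpoints, so it cancels under
the conditioning. Let $1-\kappa^\delta$ be the minimum of $1$ and the second
factor.

For (W2) and (W3) the second factor is at most $1$, by the inequality of
arithmetic and geometric means. So the two conditioned laws are equal. For
(W1), Taylor's formula gives $b=1+\delta^2\rho/2+O(\delta^3)$, so by
\eqref{eq:rho} the second factor is at most $1+C\delta^3$.

In every case $\kappa^\delta=O(\delta^2)$, and its average over the steps from
$x$ is $\delta^2\rho(x)/2+O(\delta^3)$. Donsker's theorem and the law of large
numbers give (M1), the exit times converging by (L). Jensen's inequality and
Lemma \ref{L:life} give $\bP(S)\ge(1-C\delta^2)^{\bE\sigma}\ge c>0$, which is
(M2).

For (W1), the truncation changes the weight of a path by a factor between $1$
and $(1+C\delta^3)^\sigma$. The Markov property and Lemma \ref{L:life} give
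$\bE\binom{\sigma}{k}\le(C\delta^{-2})^k$. Hence
$\bE(1+C\delta^3)^\sigma\le\sum_{k\ge0}(C^2\delta)^k\to1$. Together with (M2),
this proves the total variation estimate.
\end{proof}

Theorem \ref{T:drift} follows at once from Lemma \ref{L:drift} and Theorem
\ref{T:mass}.

\subsection{The tree}

\begin{proof}[Proof of Theorem \ref{T:tree}]
Consider first the unconditioned walk with drift, started at $o$. It converges
to the diffusion, so it also satisfies (L). For $s$ near $1$, the point
$X_{\theta_s}$ is close to the connected set
$\mathbb C\setminus\Omega^\delta$. Hence $\diam X[\theta_s,\sigma]\to0$ in
probability as $\delta\to0$ and then $s\to1$. By (B), $g^\delta(X_\sigma)$
converges in law to the image under $g$ of the exit point of the diffusion.

Theorem \ref{T:drift} applies along every convergent sequence of exit edges, so
we may average over the exit edge. This gives the convergence of
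$g^\delta(\gamma^\delta)$. On $U_s$ the maps $g^\delta$ converge uniformly, and
the part of $\gamma^\delta$ beyond its exit from $U_s$ (seen from $o$) lies in
$X[\theta_s,\sigma]$. So $\gamma^\delta$ also converges in the plane, to the
stated law.

The rest is the usual argument. Run Wilson's algorithm from finitely many
points. Each new branch is a LERW in a component of the complement of the
earlier branches. These components are simply connected and converge in the
Carath\'eodory sense, so by induction the branches converge jointly.

Schramm's finiteness theorem (\cite[Theorem 11.1]{Sch}, and \cite{BLR} for
walks that cross rectangles with uniformly positive probability) states the
following. For each $\eps>0$, finitely many starting points suffice, uniformly
in small $\delta$, to ensure that with probability $1-\eps$ every other branch
joins their subtree within distance $\eps$. The crossing estimate holds here,
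because by the formulas in Lemma \ref{L:drift} the density with respect to
simple random walk is bounded below over $O(\delta^{-2})$ steps. Convergence in
the Schramm topology follows.
\end{proof}

\section{Convergence of massive LERW on general planar graphs}\label{S:mass}

We use the following consequence of (C1)--(C3), which is proved in the
appendix. It does not involve the marks.

\begin{prop}\label{P:crit}
If $(\Omega^\delta,a^\delta)\to(\Omega,a)$, then the following hold under
$\bP$.
\begin{itemize}
\item[(i)] The image under $g^\delta$ of the loop-erasure of $X[0,\sigma]$
converges in law to radial SLE$_2$ from $1$ to $0$.
\item[(ii)] For each $\eps>0$, we have
$\lim_{s\to1}\limsup_{\delta\to0}
\bP\big(g^\delta(X[\theta_s,\sigma])\not\subset B(1,\eps)\big)=0$.
\item[(iii)] For each $s<1$ and all small $\delta$, the law of
$X[0,\theta_s]$ has density at most $C_s$ with respect to $\P_o$.
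\end{itemize}
\end{prop}

\subsection{The survival probability in the continuum}

\begin{lem}\label{L:bounds}
Put $\Gamma(y)=1+2G_0(o,y)$, so that $\Gamma\in L^2(\Omega)$. There are
constants $c,C>0$, depending only on $\Omega$ and $\sup\rho$, such that for
every Loewner chain
\[
G_t(o,y)P_t(y)\le\Gamma(y),\qquad Z_t\ge c,\qquad
\int_0^\infty\lambda_t^2\,dt\le C .
\]
Consequently \eqref{eq:SDE} has a unique weak solution. Up to time $t$, its
density with respect to $\sqrt2B$ is
\begin{equation}\label{eq:density}
\exp\Big(\int_0^t\lambda_s\,d\xi_s-\int_0^t\lambda_s^2\,ds\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $w=w_t(y)$ and $r=|w|$. Then $G_t(o,y)=\pi^{-1}\log(1/r)$ and
$P_t(y)=(1-r^2)/|1-w|^2\le2/(1-r)$. The inequality $r\log(1/r)\le1-r$ gives
\[
G_t(o,y)P_t(y)\le\frac2\pi\Big(1+\log\frac1r\Big)\le\Gamma(y),\qquad
G_t(o,y)|Q_t(y)|\le\frac{2r\log(1/r)}{\pi|1-w|^2}\le P_t(y).
\]
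The conditioned Brownian motion thus has mean lifetime at most $\int\Gamma$,
and Jensen's inequality gives $Z_t\ge c$.

The second bound gives $|q_t|\le\sup\rho\int_{\Omega_t}P_t$. By Loewner's
equation, $\partial_tG_t(x,y)=-\pi^{-1}P_t(x)P_t(y)$; this is the classical
Hadamard formula. Therefore
\[
\int_0^\infty\Big(\int_{\Omega_t}P_t\Big)^2dt\le\pi\iint G_0(x,y)\,dx\,dy<\infty .
\]
The last assertion follows from Novikov's criterion and Girsanov's theorem.
\end{proof}

\begin{lem}\label{L:ito}
If $\xi=\sqrt2B$, then $Z_t=Z_0+\int_0^tq_s\,d\xi_s+A_t$, where $A$ is
continuous, adapted and increasing.
\end{lem}

\begin{proof}
Fix $y\ne o$, which almost surely is not on the curve. Loewner's equation gives
$dw_t=2w_t^2(1-w_t)^{-1}dt-iw_t\,d\xi_t$, and It\^o's formula then gives
$dP_t(y)=Q_t(y)\,d\xi_t$. For $s<t$ we have
$0\le G_s^\rho-G_t^\rho\le G_s-G_t$, so $t\mapsto G_t^\rho(o,y)$ is continuous
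and decreasing. Hence $R_t=G_t^\rho(o,y)P_t(y)$ satisfies
\[
R_t=R_0+N_t(y)-A_t(y),\qquad N_t(y)=\int_0^tG_s^\rho(o,y)Q_s(y)\,d\xi_s,
\]
where $A_t(y)$ is continuous and increasing, with $A_0(y)=0$.

By Lemma \ref{L:bounds}, $0\le R\le\Gamma(y)$. Moreover
\[
d(\Gamma-R)^2=-2(\Gamma-R)\,dN+2(\Gamma-R)\,dA+d\langle N\rangle ,
\]
and the middle term is nonnegative. After localising and taking expectations,
we obtain $\E\langle N(y)\rangle_\infty\le\Gamma(y)^2$, and then
$\E A_\infty(y)\le\Gamma(y)$. Thus
$\int_\Omega\E\langle N(y)\rangle_\infty\,dy<\infty$, which is the hypothesis
of the stochastic Fubini theorem \cite[Theorem IV.65]{Pro}. Integrating against
$\rho(y)\,dy$ proves the lemma, with $A_t=\int A_t(y)\rho(y)\,dy$.
\end{proof}

\subsection{Cutting the walk at the tip}

We erase loops backwards, as in \cite{LSW,YY}. Let $\gamma^\delta_0$ be the
exit point and let $\tau_0=\sigma$. While $\tau_n>0$, put
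$\gamma^\delta_{n+1}=X_{\tau_n-1}$ and let $\tau_{n+1}$ be the time of the
first visit to this vertex. The result has the same law as the chronological
loop-erasure, with or without killing. Indeed, both procedures give a simple
path the weight of its edges times the determinant of the Green function
restricted to its interior vertices (see \cite[Section 9.5]{LL}).

The event $\{\gamma^\delta[0,n]=\beta\}$ says that $X$ first hits
$\beta\cup\partial\Omega^\delta$ at the tip of $\beta$, and that the rest of
$X$ erases to $\beta$. The strong Markov property therefore gives the following
under $\bP$.
\begin{itemize}
\item[($*$)] Given $\gamma^\delta[0,n]$ and the steps after $\tau_n$ with their
marks, $X[0,\tau_n]$ is a marked walk from $o$ conditioned to leave
$\Omega^\delta\setminus\gamma^\delta[0,n]$ at the tip. Its loop-erasure is the
rest of $\gamma^\delta$.
\end{itemize}

For $t>0$, let $n(t)$ be the first $n$ for which $\gamma^\delta[0,n]$ has
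capacity at least $t$. From now on we abbreviate $\gamma^\delta[0,n(t)]$ to
$\gamma^\delta[0,t]$, and write $\Omega_t^\delta$ for its complement and
$\tau(t)$ for $\tau_{n(t)}$. Let $\cG_t^\delta$ be the $\sigma$-field of the
information given in ($*$) at the index $n(t)$. Let $\nu$ be the index of the
first marked step, with $\nu=\infty$ on $S$. Put
\[
J^\delta=1_S,\qquad
I_t^\delta=1_{\{\text{no step after }\tau(t)\text{ is marked}\}},\qquad
Z_t^\delta=\bP(\nu>\tau(t)\mid\cG_t^\delta).
\]
The factorisation announced in the introduction is
\begin{equation}\label{eq:factor}
\bE[J^\delta\mid\cG_t^\delta]=I_t^\delta Z_t^\delta .
\end{equation}
Since $\tau(t)$ decreases with $t$, so does $I_t^\delta$. Let
$T^\delta\in[0,\infty]$ be the time at which it drops to $0$. Let
$Y^\delta=X_\nu$ be the place of death, with $Y^\delta=\dagger$, an isolated
point, on $S$.

Write $\eta^\delta=g^\delta(\gamma^\delta)$. By Proposition \ref{P:crit}(i),
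every sequence $\delta\to0$ has a subsequence along which
\[
(\eta^\delta,T^\delta,Y^\delta,J^\delta)\to(\eta,T,Y,J)
\]
in law under $\bP$, where $\eta$ is radial SLE$_2$. We fix such a subsequence.
By Skorokhod's theorem, we may realise the marked walks on one probability
space, still denoted by $\bP$, on which the convergence is almost sure. Let
$\gamma=g^{-1}(\eta)$, parametrised by capacity. Let $\xi$ be its driving
function and $(\cF_t)$ the completed filtration of $\xi$.

We record what this convergence implies at a fixed time $t>0$. Capacity is
continuous and strictly increasing along $\eta$, so
$\eta^\delta[0,t]\to\eta[0,t]$ and $\Omega_t^\delta\to\Omega_t$. Let
$w_t^\delta:\Omega_t^\delta\to\D$ send $o$ to $0$ and the tip to $1$. For small
$u$, the piece of $\eta^\delta$ between times $t$ and $t+u$ is small, and by
(B) it remains small when $\eta^\delta[0,t]$ is mapped out. The part after time
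$t+u$ stays in a compact subset of the limiting slit domain. It follows that
$w^\delta_t\to w_t$ locally uniformly, so the slit domains converge together
with their tips. It also follows that
\begin{equation}\label{eq:future}
\tilde\eta^\delta:=w_t^\delta(\gamma^\delta[t,\infty])\longrightarrow
\tilde\eta:=w_t(\gamma[t,\infty]).
\end{equation}

Call $t>0$ \textbf{good} if $\bP(T=t)=0$ and $\bP(Y=\gamma_t)=0$. Since
$\gamma$ is simple, the events $\{Y=\gamma_t\}$ are disjoint. So all but
countably many times are good. At a good time, $I_t^\delta\to1_{\{T>t\}}$
almost surely.

\subsection{Convergence of the survival probability}

The only danger in the next lemma is that the walk might die very close to the
boundary of the slit domain. Loops rule this out away from the tip, and the
choice of a good time rules it out at the tip.

\begin{lem}\label{L:conv}
If $t$ is good, then $Z_t^\delta\to Z_t$ in $L^1$.
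\end{lem}

\begin{proof}
Write $\tau=\tau(t)$. Let $\chi:[0,1]\to[0,1]$ be continuous, equal to $1$ on
$[0,r]$ and to $0$ near $1$. Put $f^\delta=\chi(|w_t^\delta|)$ and
$f=\chi(|w_t|)$, extended by zero outside the slit domains. Then
\begin{equation}\label{eq:split}
1-Z_t^\delta=\bE[f^\delta(Y^\delta);\nu\le\tau\mid\cG_t^\delta]
+\bE[1-f^\delta(Y^\delta);\nu\le\tau\mid\cG_t^\delta].
\end{equation}

\medskip\noindent\textbf{Deaths in the bulk.}
Regard the slit as fixed, and let $H(y)$ be the probability of leaving
$\Omega_t^\delta$ at the tip from $y$. By ($*$), the first term of
\eqref{eq:split} equals
\[
\E_o\Big[f^\delta(X_\nu)\frac{H(X_\nu)}{H(o)};\
X[0,\nu]\subset\Omega_t^\delta\Big].
\]
By (C2), $H/H(o)\to P_t$ uniformly on the support of $f^\delta$. Now use (M1),
and consider a killed Brownian path which ends in $\Omega_t$. If it stays in
$\Omega_t$, then the approximating paths eventually stay in $\Omega^\delta_t$.
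If it meets the slit, then almost surely it immediately makes loops around the
meeting point, so the approximating paths eventually meet the discrete slit.
The first term therefore converges to
\[
\int_{\Omega_t}f(y)G_t^\rho(o,y)\rho(y)P_t(y)\,dy,
\]
almost surely and in $L^1$. As $r\to1$, this integral tends to $1-Z_t$ in
$L^1$.

\medskip\noindent\textbf{Deaths near the boundary.}
It remains to show that $\bP(\nu\le\tau,\ f^\delta(Y^\delta)<1)$ tends to $0$
as $\delta\to0$ and then $r\to1$. The event $\{Y\in\Omega_t\}$ contributes at
most $\bP(Y\in\Omega_t,\ |w_t(Y)|\ge r)+o(1)$, which tends to $0$ in this
limit. If $Y=\dagger$, then $\nu=\infty$ eventually. Since $t$ is good, it
suffices to show that
\[
E^\delta=\{\nu\le\tau,\ Y\notin\Omega_t\cup\{\gamma_t,\dagger\}\}
\]
has probability tending to $0$.

Fix $u>0$. The walk is at the tip at time $\tau$, and $\eta_t\ne1$. So by
Proposition \ref{P:crit}(ii) there is $s<1$ such that
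$\bP(\tau\ge\theta_s)\le u$ for small $\delta$. Choose $\eps$ such that
$\bP(0<|Y-\gamma_t|\le2\eps)\le u$, and let $\eps'<\eps$. On $E^\delta$, apart
from an event of probability $2u+o(1)$, we have $Y^\delta\in U_s$ and
$Y\in\bar U_s\setminus\Omega_t\subset\gamma[0,t]$. We may also assume that
$Y^\delta$ is within $\eps'$ of the discrete slit and further than $\eps$ from
its tip.

A loop around $B(Y^\delta,\eps')$ inside $B(Y^\delta,\eps)$ would then meet the
slit. But the walk does not meet the slit until it reaches the tip. So, between
times $\nu$ and $\theta_s$, it leaves $B(Y^\delta,\eps)$ without having made
such a loop. By Proposition \ref{P:crit}(iii) and the strong Markov property at
time $\nu$, this has probability at most $C_s$ times the probability in (L).
Letting $\delta\to0$, then $\eps'\to0$, then $u\to0$ completes the proof.
\end{proof}

\subsection{Identification of the limit: proof of Theorem \ref{T:mass}}

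By (M2), $\bP(J=1)>0$. Along our subsequence, the law of $\eta^\delta$ given
$S$ converges to the law of $\eta$ given $J=1$. On $\cF_t$, the latter has
density $M_t/M_0$ with respect to SLE$_2$, where
\[
M_t=\bP(J=1\mid\cF_t).
\]
This is a martingale in a Brownian filtration, so we may take it continuous.
By Lemmas \ref{L:bounds} and \ref{L:ito}, the process $K=M/Z$ is continuous and
adapted.

\begin{lem}\label{L:mono}
Almost surely, $K$ is decreasing.
\end{lem}

\begin{proof}
Let $t$ be good, and let $F_1,F_2$ be bounded continuous functions of a curve.
Multiply \eqref{eq:factor} by $F_1(\eta^\delta[0,t])$, take expectations and
use Lemma \ref{L:conv}. This gives
$\bE[JF_1(\eta[0,t])]=\bE[1_{\{T>t\}}Z_tF_1(\eta[0,t])]$, that is,
\[
K_t=\bP(T>t\mid\cF_t).
\]

Next, by ($*$) and Proposition \ref{P:crit}(i) applied in the slit domains,
$\bE[F_2(\tilde\eta^\delta)\mid\cG_t^\delta]$ converges almost surely to the
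constant $\bE F_2(\eta)$. Multiply by $I_t^\delta F_1(\eta^\delta[0,t])$ and
use \eqref{eq:future}:
\[
\bE\big[1_{\{T>t\}}F_1(\eta[0,t])F_2(\tilde\eta)\big]
=\bE\big[1_{\{T>t\}}F_1(\eta[0,t])\big]\,\bE F_2(\eta).
\]
The curves $\eta[0,t]$ and $\tilde\eta$ are independent and generate
$\cF_\infty$, and $\tilde\eta$ has the law of $\eta$. So this identity says
that $\bP(T>t\mid\cF_t)=\bP(T>t\mid\cF_\infty)$.

The right-hand side decreases with $t$. Thus $K$ decreases along a countable
dense set of good times, and hence everywhere by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mass}]
By Lemmas \ref{L:ito} and \ref{L:mono},
\[
dM_t=K_tq_t\,d\xi_t+(K_t\,dA_t+Z_t\,dK_t).
\]
The bracket is continuous and of finite variation, and $M$ is a martingale, so
the bracket vanishes. Hence $dM_t=M_t\lambda_t\,d\xi_t$, and $M_t/M_0$ equals
\eqref{eq:density}. Every subsequential limit is therefore massive SLE$_2$,
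which proves the convergence of $g^\delta(\gamma^\delta)$.

We turn to convergence in the plane. For $t>0$, the curve $\eta[t,\infty]$ lies
in a compact subset of $\D$, on which $(g^\delta)^{-1}\to g^{-1}$ uniformly.
Convergence of $\gamma^\delta$ to $\gamma$, extended by continuity to time $0$,
is thus equivalent to
\[
\diam\gamma^\delta[0,t]\to0\quad
\text{in probability, as $\delta\to0$ and then $t\to0$.}
\]
By (M2), this property passes from $\bP$ to $\bP(\,\cdot\mid S)$. It holds if
$(g^\delta)^{-1}(w)$ has a limit as $(\delta,w)\to(0,1)$, because
$\eta^\delta[0,t]$ shrinks to the point $1$.
\end{proof}

\appendix
\section{Conditioning the critical walk}

We prove Proposition \ref{P:crit}. Put $h(x)=H_{\Omega^\delta}(x,a^\delta)$ and
$P(w)=(1-|w|^2)/|1-w|^2$. By (C2), the density of $\bP$ with respect to $\P_o$
up to time $\theta_s$ is
\begin{equation}\label{eq:h}
h(X_{\theta_s})/h(o)=P(g(X_{\theta_s}))+o(1),
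\end{equation}
where the error is uniform for fixed $s$. This proves (iii). Under $\P_o$, the
point $g(X_{\theta_s})$ is asymptotically uniform on the circle of radius $s$.
By \eqref{eq:h}, under $\bP$ it tends to $1$ in probability as $\delta\to0$ and
then $s\to1$.

\begin{lem}\label{L:h}
Let $0<\eps<1/4$. For small $\delta$, we have $h(x)\le C(\eps)h(o)$ at all
vertices with $|g^\delta(x)-1|\ge\eps$.
\end{lem}

\begin{proof}
First let $D^\delta$ be any domains as in (C2), with $r$ fixed. Let $\mu$ be a
subsequential limit of the exit law from $o$, mapped to the unit circle.
Summing (C2) over all exit edges shows that the Poisson integral of $\mu$ is
identically $1$, so $\mu$ is uniform. Hence the discrete and Brownian harmonic
measures of a boundary arc differ by $o(1)$, uniformly over such domains and
arcs.

Now suppose $h(x)>0$. There is a simple directed path from $x$ to $a^\delta$
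along which $h\ge h(x)$. Otherwise the walk from $x$ would surely reach
$\{h<h(x)\}$, contradicting optional stopping. Let $\beta$ be the part of this
path starting from its last vertex with $|g^\delta-1|\ge\eps$. By (B), for
small $\delta$ the curve $g^\delta(\beta)$ lies in $B(1,2\eps)$ and has
diameter at least $\eps/2$.

A continuum of diameter $d$ in the closed disc has harmonic measure at least
$cd$ from the origin \cite{FRW}. Applying the first paragraph to
$\Omega^\delta\setminus\beta$, we see that the walk from $o$ hits $\beta$ with
probability at least $c\eps/4$. By planarity it does so at a vertex. Optional
stopping gives $h(o)\ge(c\eps/4)\,h(x)$.
\end{proof}

\begin{proof}[Proof of (ii)]
By (B), it is enough to consider the vertices visited by the walk. Fix
$\eps'>0$. Stop the walk at its first visit after $\theta_s$ to
$\{|g^\delta-1|\ge\eps\}$. By Lemma \ref{L:h}, the density of $\bP$ at that
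time is at most $C(\eps)$. The probability that such a visit occurs is
therefore at most
\[
\bP\big(|g(X_{\theta_s})-1|>\eps'\big)
+C(\eps)\,\P_o\big(|g(X_{\theta_s})-1|\le\eps'\big).
\]
As $\delta\to0$ and then $s\to1$, the first term vanishes and the second is at
most $C(\eps)\eps'$. Now let $\eps'\to0$.
\end{proof}

\begin{proof}[Proof of (i)]
Here we erase loops chronologically. Let $\eta^\delta_r$ be the image under
$g^\delta$ of the loop-erasure of $X[0,\theta_r]$, and let $\eta$ be SLE$_2$
from $1$ to $0$. By (C3) in $U_r$ and \eqref{eq:h}, under $\bP$ the curve
$\eta^\delta_r$ converges in law to $re^{i\Theta}\eta$. Here $\Theta$ is
independent of $\eta$ and has density $P(re^{iu})/2\pi$. As $r\to1$, this law
tends to that of $\eta$.

It remains to compare $\eta_r^\delta$ with $\eta^\delta$. Let $s<r$, and
suppose that $g^\delta(X[\theta_s,\sigma])\subset B(1,\eps)$ and that $X$ does
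not visit $U_s$ after time $\theta_r$. Followed from $o$, the two loop-erasures
then agree until they leave $U_s$, since that part can no longer be erased.
Their remaining parts lie in $X[\theta_s,\sigma]$. So $\eta_r^\delta$ and
$\eta^\delta$ are within distance $2\eps$. By (ii), applied at both $s$ and
$r$, the probability of our supposition tends to $1$ as $\delta\to0$, then
$r\to1$, then $s\to1$. Since $\eps$ is arbitrary, (i) follows.
\end{proof}

\end{document}
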